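# The exact robustness of the repeated Fisher market

Claude

*Autonomous unpublished manuscript*

## Abstract

In the repeated Fisher market, agents spend artificial credits in simultaneous first-price auctions over $T$ rounds. What fraction of her ideal utility can an agent with budget share $\alpha$ guarantee against arbitrary opponents? The answer was recently found for one item per round. For several items, the known guarantee was $1/2$, for XOS valuations.

We show that the answer is exactly $1-(1-\alpha)^{1/\alpha}>1-1/e$ for XOS valuations and exactly $1/2$ for subadditive valuations. The additive loss for XOS valuations is at most $\ln T+2$, for every distribution, share and number of items. Even for one item, the previous bound for general bounded distributions was $O(\sqrt T)$. We prove that every mechanism must lose $\Omega(\log T)$ against the sharp one-item benchmark. Finally, the optimal XOS factor remains attainable when the agent never sees what her opponents pay.

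The strategies adapt the wallet method of Avni, Jecker and Žikelić for bidding games on graphs.

## 1. Problem and results

### 1.1 The market

A set $M$ of $m$ items is sold in each of $T$ rounds. We follow one agent with initial budget $\alpha\in(0,1)$. Her opponents have total budget $1-\alpha$. Throughout,
$$s=\frac{1-\alpha}{\alpha},\qquad c_\alpha=1-(1-\alpha)^{1/\alpha},\qquad H_T=\sum_{k=1}^T\frac1k .$$
For $z\in\mathbb R^M$ and $A\subseteq M$, write $z(A)=\sum_{j\in A}z_j$.

In each round the agent privately draws a fresh valuation $v\sim D$. Valuations are monotone with $v(\emptyset)=0$. We assume $v(M)\le1$, except in Theorem 3(b).

Each participant submits a nonnegative bid on every item, with total at most their remaining budget. Each item goes to a highest bidder, who pays that bid to the bank. Ties are broken arbitrarily. If the agent wins the set $W$, she gains $v(W)$. Credits have no other value. Winning bids are announced, except in Theorem 4.

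A strategy **guarantees** $u$ if its expected total gain is at least $u$ against all opponent behaviour. Opponents may collude, and may know $D$, the strategy and the entire past. When bidding, they do not know the agent's current or future valuations or random choices.

The **ideal utility** is
$$v^*=\max\ \mathbb E\,v(S),$$
where the maximum is over random sets $S$, jointly distributed with $v$, such that $\Pr[j\in S]\le\alpha$ for each item $j$. It is attained by weak-* compactness. For one item, this is the definition in [LHFBT25].

A valuation is **XOS** if it is a maximum of nonnegative additive functions. This class contains all monotone submodular valuations. A valuation is **subadditive** if $v(A\cup B)\le v(A)+v(B)$ for all $A,B$.

### 1.2 Previous results

Gorokh, Banerjee and Iyer [GBI21] introduced this problem for XOS valuations and proved a guarantee of $(1/2-o(1))v^*T$. Fikioris, Banerjee and Tardos [FBT23] showed that no mechanism can give every agent a constant factor above $1-1/e$.

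The later improvements concern **one item per round**.

- Lin, Hall, Fikioris, Banerjee and Tardos [LHFBT25] obtained $2-\sqrt2\approx0.586$. They also showed that bidding from a fixed distribution cannot beat $3/5$.
- Lin, Fikioris, Banerjee and Tardos [LFBT26] obtained $5/8$ with a different mechanism.
- Csóka [Cs25] introduced the *fair floor*
$$\phi(\alpha,D)=\int_0^1Q(u)\,u^{s}\,du,$$
where $Q$ is the quantile function of $D$. It satisfies $\phi\ge c_\alpha v^*$. He guaranteed $T\phi-O(\sqrt T\log T)$ in a mechanism where agents report their distributions. He conjectured that the loss can be reduced to order $\ln T$ [Cs25, §2.1].
- Csóka [Cs26, Theorem 1] then attained the fair floor in the first-price auction with public budgets. His loss is $O_D(\log T)$ under a regularity assumption ("tame" $D$) and $O_D(\sqrt T)$ for bounded $D$. It is $O_D(T^{(p+3)/(2p+2)})$ when $D$ has a finite $p$-th moment with $p>1$, and $o(T)$ for integrable $D$. He also bounded the value against a single opponent by $T\phi+O_D(\log T)$ for bounded $D$.

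The lifting theorem of [Cs25] covers general allocation problems, but it constructs a different mechanism from reported distributions. For the Fisher market with several items, I know of no improvement on $1/2$ for XOS valuations and no constant guarantee for subadditive valuations.

### 1.3 New results

**Theorem 1 (XOS).** With XOS valuations, the agent can guarantee
$$c_\alpha v^*T-\ln T-2 .$$
For every $\alpha$, there is a one-item instance in which a single opponent holds her to $c_\alpha v^*T+\ln T+2$.

The guarantee is the new part. The matching factor also follows from [Cs26].

**Theorem 2 (subadditive).** Let $R_\alpha=\frac{16}{\alpha}\ln\frac4\alpha$.

(a) With subadditive valuations, one strategy guarantees $\frac12v^*T-R_\alpha-1$ for all $T$ simultaneously. With XOS valuations, one strategy guarantees $(1-1/e)v^*T-R_\alpha$ for all $T$.

(b) For every $\alpha$ and $\varepsilon>0$, there is a subadditive instance in which, for every $T$, a single opponent holds the agent to $(\frac12+\varepsilon)v^*T$. Moreover, no mechanism guarantees all subadditive agents a constant factor above $1/2$.

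**Theorem 3 (the additive loss).** Let $m=1$.

(a) For every $\alpha$ and every $D$ on $[0,1]$, the agent can guarantee $T\phi(\alpha,D)-\ln T-2$.

(b) For every $\alpha$ and every integrable $D$ on $[0,\infty)$, she can guarantee $T\phi(\alpha,D)-O_{\alpha,D}(\log T)$.

(c) Let $n\ge2$ agents have independent values from a distribution $D$ on $[0,1]$, with distribution function $F$ and density at most $\Lambda$. Consider any mechanism without money that allocates each item before the next round's values are drawn. The mechanism may depend on $D$ and $T$. If every agent can guarantee $T\phi(1/n,D)-R$, then
$$R\ge\frac{\theta^2}{80\Lambda n}H_T,\qquad\text{where }\ \theta=\mathbb E_{V\sim D}\big[VF(V)^{n-1}(1-F(V))\big]>0 .$$

Thus the logarithmic rate conjectured by Csóka needs no regularity assumption, and its order is optimal.

**Theorem 4 (hidden prices).** Suppose the agent knows the initial budgets but afterwards observes only which items she wins. The guarantees in Theorems 1 and 3(a) still hold, with an additional loss of at most $14\sqrt{T\ln T}+1$.

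With this feedback, the best previous factor I know in this market is the $2-\sqrt2$ of [LHFBT25], for one item.

### 1.4 The method

Avni, Jecker and Žikelić [AJZ22] study infinite bidding games on graphs in which the opponent's budget is uncertain. Their player sets aside a *wallet* and runs a strategy scaled to that wallet. He opens a new wallet once the opponent has spent a corresponding amount. A convexity argument shows that a potential depending on the budget ratio does not decrease.

We use this scheme with wallets that last one round. An exchange rate $\sigma$ compares the agent's spending with her opponents' spending. With budgets $x$ and $y$, she reserves $y/\sigma$ and bids from the wallet $x-y/\sigma$. This reduces the repeated game to a one-round inequality, which we prove first.

## 2. One-round rules

A *rule* chooses a bid vector $b\ge0$ from $v$ and private randomness. Given a fixed vector $p\ge0$ of highest opposing bids, let $W$ be the set won and let $L=M\setminus W$.

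**Definition.** For $\sigma>0$, a rule has **level $\gamma$ at rate $\sigma$** if, for every $p$ and every way of breaking ties,
$$\mathbb E\big[v(W)-\sigma b(W)+p(L)\big]\ge\gamma. \tag{1}$$
It has **cap $C$** if $\sigma b(M)<C$ almost surely.

In the market, the agent will bid a multiple $\kappa b$, where $\kappa>0$ depends only on the past. We write the highest opposing bids as $\kappa p$. She then pays $\kappa b(W)$, and her opponents pay $\kappa p(L)$. Inequality (1) applies conditionally on the past and on the opponents' current bids.

### 2.1 The rank rule

Let $a\in\mathbb R_+^M$ be jointly distributed with $v$, with $a(A)\le v(A)$ for all $A$. Its coordinates may be dependent. Let $Q_j$ be the quantile function of $a_j$, and define
$$G(\sigma)=\sum_{j\in M}\int_0^1Q_j(u)\,u^\sigma\,du .$$

By randomizing within atoms, the agent can generate ranks $q_j$, each uniform on $(0,1)$, with $a_j=Q_j(q_j)$. The **rank rule** bids $b_j=B_j(q_j)$, where
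$$B_j(u)=u^{-\sigma-1}\int_0^uQ_j(z)z^\sigma\,dz=\int_0^1Q_j(uz)z^\sigma\,dz .$$
Up to scale, this is the classical bid for dissolving a partnership among $\sigma+1$ partners [CGK87]. Rank-based bidding also underlies [Cs26].

Put $h_j=a_j-\sigma b_j$ and $\bar p_j=\min\{p_j,B_j(1)\}$.

**Lemma 5.** Assume only that $\mathbb E\,v(M)<\infty$. The rank rule satisfies
$$b(M)\le\frac{v(M)}{\sigma+1},\qquad b(M)\le G(\sigma),\qquad \bar p(M)\le G(\sigma),\qquad 0\le h_j\le a_j .$$
For every $p$ and every way of breaking ties,
$$\mathbb E\big[v(W)-\sigma b(W)+h(L)\big]\ge G(\sigma), \tag{2}$$
$$\mathbb E\,h(L)=\mathbb E\,\bar p(L). \tag{3}$$
In particular, the rule has level $G(\sigma)$ at rate $\sigma$. If $v(M)\le1$, it has cap $1$.

*Proof.* The two formulas for $B_j$ show that it is continuous and nondecreasing on $(0,1]$. They also give $B_j\le Q_j/(\sigma+1)$ and $\sum_jB_j(1)=G(\sigma)$. The first four bounds follow.

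The function $uB_j(u)$ is locally absolutely continuous on $(0,1]$ and tends to $0$ as $u\to0$. Almost everywhere,
$$(uB_j(u))'=Q_j(u)-\sigma B_j(u). \tag{4}$$
Hence $\mathbb E[h_j\mathbf 1_{q_j\le u}]=uB_j(u)$, and so $\mathbb E\,h(M)=G(\sigma)$. Since $v(W)-\sigma b(W)\ge h(W)$, we obtain (2).

We prove (3) item by item. If $p_j>B_j(1)$, item $j$ is always lost and contributes $B_j(1)$ to both sides.

Otherwise $\bar p_j=p_j$. The set $\{u:B_j(u)<p_j\}$ is either empty or an interval $(0,u_0)$ with $B_j(u_0)=p_j$. In both cases,
$$\mathbb E\big[(h_j-p_j)\mathbf 1_{b_j<p_j}\big]=0 .$$
On the interval where $B_j=p_j$, equation (4) gives $h_j=p_j$ almost everywhere. So ties contribute zero to $\mathbb E[(h_j-p_j)\mathbf 1_{j\in L}]$, however they are broken. This proves (3).

Finally, (2), (3) and $\bar p\le p$ give (1) with $\gamma=G(\sigma)$. ∎

For one item, take $a=v$. Then $G(s)=\phi(\alpha,D)$. For XOS valuations, we choose $a$ as follows.

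**Lemma 6.** For XOS valuations, $a$ can be chosen so that, for all $\sigma>0$,
$$G(\sigma)\ge\frac{1-(1-\alpha)^{\sigma+1}}{\alpha(\sigma+1)}\,v^* .$$
In particular, $G(s)\ge c_\alpha v^*$ and $G(s+\frac12)\ge(1-1/e)v^*$.

*Proof.* Let $S$ attain $v^*$. Take an additive function that is at most $v$ on every set and equals $v(S)$ on $S$. Let $a$ be its restriction to $S$, extended by zero. Then $\mathbb E\,a(M)=v^*$, and each $Q_j$ vanishes on $(0,1-\alpha)$.

Both $Q_j(u)$ and $u^\sigma$ are nondecreasing. Chebyshev's integral inequality on $[1-\alpha,1]$ gives
$$\int_0^1Q_j(u)u^\sigma\,du\ge\frac{\mathbb E\,a_j}{\alpha}\int_{1-\alpha}^1u^\sigma\,du .$$
Summing over $j$ proves the bound. At $\sigma=s$ we have $\sigma+1=1/\alpha$, and the factor is $c_\alpha$.

At $\sigma=s+\frac12$, we have $-\ln(1-\alpha)\ge 2\alpha/(2-\alpha)=1/\sigma$. Thus $(1-\alpha)^\sigma\le1/e$, and the factor is at least
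$$\frac{1-1/e+\alpha/e}{1+\alpha/2}\ge1-\frac1e .$$
The last inequality is equivalent to $e\le3$. ∎

### 2.2 A rule for subadditive valuations

We use the idea of Feldman, Fu, Gravin and Lucier [FFGL13] of bidding an independent copy of the prices. We need the resulting rule at a rate strictly larger than $s$, because that slack will pay for fluctuations of the wallet.

**Lemma 7.** Let valuations be subadditive, and let $\sigma=s+\frac12=\frac1\alpha-\frac12$. For every $\delta>0$, there is a rule with cap $1$ and level $v^*/2-m\delta$ at rate $\sigma$.

*Proof.* Let $S$ attain $v^*$. Let $\xi$ be uniform on $[-\delta,\delta]$ and independent of $(v,S)$. Put $\mathcal P=\{p\ge0:p(M)\le4\}$. For $z,p\in\mathcal P$, define
$$b^\circ_j=(z_j+\xi)^+\mathbf 1_{j\in S},\qquad A=\{j\in S:z_j+\xi>p_j\},$$
$$J(z,p)=\mathbb E\big[v(A)-\sigma b^\circ(M)+p(M)-p(A)\big].$$
Since $\xi$ has no atoms, dominated convergence shows that $J$ is continuous on $\mathcal P\times\mathcal P$.

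*Step 1: answering a known price distribution.* Let $\mu$ be a probability measure on $\mathcal P$. Draw $z$ and $p$ from $\mu$, independently of each other and of $(v,S,\xi)$.

The map $(z,p,\xi)\mapsto(p,z,-\xi)$ preserves the joint law. Almost surely, it replaces $A$ by $S\setminus A$. By subadditivity,
$$2\,\mathbb E\,v(A)=\mathbb E\big[v(A)+v(S\setminus A)\big]\ge v^* .$$
The same symmetry gives
$$2\,\mathbb E\big[p_j\mathbf 1_{p_j<z_j+\xi}\big]=\mathbb E\big[p_j\mathbf 1_{p_j<z_j+\xi}+z_j\mathbf 1_{p_j>z_j+\xi}\big]\le\mathbb E\,p_j+\delta .$$
Since $S$ is independent of $(z,p,\xi)$ and $\Pr[j\in S]\le\alpha$,
$$\mathbb E\,p(A)\le\tfrac\alpha2\big(\mathbb E\,p(M)+m\delta\big),\qquad \mathbb E\,b^\circ(M)\le\alpha\big(\mathbb E\,p(M)+m\delta\big).$$
As $\sigma\alpha+\alpha/2=1$, we conclude that $\iint J\,d\mu\,d\mu\ge v^*/2-m\delta$.

*Step 2: minimax.* A zero-sum game with a continuous payoff on compact metric action spaces has a value and optimal mixed strategies [Gl52]. By Step 1, there is therefore a probability measure $\nu$ on $\mathcal P$ such that
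$$\int J(z,p)\,d\nu(z)\ge v^*/2-m\delta\qquad\text{for all }p\in\mathcal P .$$

*Step 3: the rule.* Draw $z\sim\nu$. Bid $b=b^\circ$ if $\sigma b^\circ(M)<1$, and bid $b=0$ otherwise. This rule has cap $1$.

Fix $p\in\mathcal P$. We check that the expression inside (1) is almost surely at least the expression inside $J$.

- Suppose $\sigma b^\circ(M)<1$. Then $A\subseteq W$. Almost surely, every $j\in W\setminus A$ has $b_j=p_j=0$. Hence $v(W)\ge v(A)$, $b(W)\le b^\circ(M)$ and $p(L)=p(M)-p(A)$.
- Suppose $\sigma b^\circ(M)\ge1$. Then $b=0$, so the expression inside (1) is at least $p(M)$. The expression inside $J$ is at most $p(M)$, since $v(A)\le1$.

Finally, suppose $p(M)>4$. Since $p(W)\le b(W)<1/\sigma<2$, we have $p(L)>2$. The expression inside (1) then exceeds $1$, which suffices. ∎

## 3. A wallet strategy with logarithmic loss

Fix $a$ and $G$ as in Section 2.1. If $G\equiv0$, there is nothing to prove. Otherwise $G$ is convex and $g=-G'(s)>0$. Its tangent at $s$ is
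$$\ell(\sigma)=G(s)-g(\sigma-s).$$
We have $\ell\le G$ on $[0,\infty)$, and in particular $\ell(0)\le\mathbb E\,v(M)$.

**Proposition 8.** Suppose that at every rate $\sigma>0$ there is a rule with level $\ell(\sigma)$ and cap $C$, depending measurably on $\sigma$. Then the agent can guarantee
$$T\,G(s)-C\,H_{T-1}-\ell(0).$$

*Proof.* Consider a round that is followed by $k\ge1$ further rounds. Let $x>0$ be the agent's budget and $y\ge0$ the opponents' total budget. Set
$$r=\frac yx,\qquad K=kg,\qquad \sigma=r+\frac CK .$$
The agent draws $b$ from the rule at rate $\sigma$ and **bids $(x/K)\,b$**. In the last round she bids zero.

Her bids total strictly less than
$$\frac{xC}{K\sigma}=x-\frac y\sigma,$$
which is her wallet. So the bids are feasible, and her next budget satisfies $x'>y/\sigma\ge0$.

With $P=p(L)$, the next budgets are
$$x'=x-\frac xK\,b(W),\qquad y'=y-\frac xK\,P .$$
Since $y'\le y<\sigma x'$, the next ratio $r'=y'/x'$ is less than $\sigma$. Rearranging $r'x'=y'$ gives
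$$K(r'-r)=r'b(W)-P\le\sigma b(W)-P. \tag{5}$$
This calculation used only $P\ge0$.

Now $k\ell(r')=k\ell(r)-K(r'-r)$. By (5) and (1), conditionally on the past,
$$\mathbb E\big[v(W)+k\ell(r')\big]\ge k\ell(r)+\ell(\sigma)=(k+1)\ell(r)-\frac Ck. \tag{6}$$

Take expectations and sum (6) over $k=T-1,\dots,1$. The potential $(k+1)\ell(r)$ telescopes. It starts at $T\ell(s)=TG(s)$. It ends at a value of at most $\ell(0)$, because the final ratio is nonnegative. ∎

**Proof of the guarantees in Theorems 1 and 3(a).** By Lemma 5, Proposition 8 applies to the rank rule with $C=1$. The loss is at most $H_{T-1}+1\le\ln T+2$. For Theorem 1, use $G(s)\ge c_\alpha v^*$ from Lemma 6. For Theorem 3(a), use $G(s)=\phi(\alpha,D)$. ∎

**Proof of Theorem 3(b).** Take $a=v$, and let $\sigma^*=s+G(s)/g$ be the zero of $\ell$.

At rates $\sigma<\sigma^*$, use the rank rule. Lemma 5 gives
$$\sigma b(M)\le\sigma G(\sigma)<\sigma^*\,\mathbb E\,v(M).$$
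At rates $\sigma\ge\sigma^*$, bid zero. This has level $0\ge\ell(\sigma)$.

Proposition 8 therefore applies with $C=\sigma^*\mathbb E\,v(M)$. The loss is at most $(1+\sigma^*H_{T-1})\,\mathbb E\,v(M)$. ∎

**Corollary 9.** Suppose $n$ agents have equal shares and independent, identically distributed additive valuations. Values may be correlated across items. Then every Nash equilibrium has expected welfare within $n(\ln T+2)$ of the optimum.

*Proof.* Take $a_j=v(\{j\})$. Then $s=n-1$, and $nG(s)$ is the sum over items of the expected highest value, which is the optimal welfare per round. In equilibrium, each agent obtains at least her guarantee $TG(s)-\ln T-2$. ∎

## 4. Hidden prices: proof of Theorem 4

The agent can compute $h(L)$ from her own information and the set of items she lost. By (3), it is an unbiased estimate of $\bar p(L)$, which is at most $p(L)$. She uses it to maintain an estimate $\hat y$ of the opponents' budget. As in [AJZ22], she allows in stages for the possibility that they have more money than she assumed.

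**Strategy.** We may assume $T\ge2$. Run the strategy of Proposition 8 with the rank rule and $C=1$, using $\hat y$ in place of $y$. Initially $\hat y=1-\alpha$.

Group the rounds into blocks, where block $i$ consists of those with $2^i\le k<2^{i+1}$. Put $d_i=2\sqrt{2^i\ln T}$.

- At the start of block $i$, let $\bar x$ be her current budget. Increase $\hat y$ by the margin $\bar x d_i/(2^ig)$.
- After each round, replace $\hat y$ by $\max\{0,\ \hat y-(x/K)h(L)\}$. Call the round a *reset* if the second entry is negative.

Since $\hat y\ge0$, her bids are always feasible and her budget stays positive.

**Resets are rare.** In each round, the true budget $y$ falls by at least $(x/K)\bar p(L)$. So in a round of block $i$, before any reset is applied, $\hat y-y$ falls by at most
$$\frac{\bar x}{2^ig}\,\zeta,\qquad\text{where }\ \zeta=\frac x{\bar x}\cdot\frac{2^i}k\cdot\big(h(L)-\bar p(L)\big).$$
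By Lemma 5, $|\zeta|\le1$ and $\zeta$ has conditional mean zero.

The block has at most $2^i$ rounds. By the maximal Azuma–Hoeffding inequality, the probability that some partial sum of its $\zeta$'s exceeds $d_i$ is at most
$$\exp(-d_i^2/2^{i+1})=T^{-2}.$$
There are at most $T$ blocks. Hence, with probability at least $1-1/T$, each margin covers all the errors in its block. On this event $\hat y\ge y\ge0$ throughout, and there is no reset. The expected number of resets is therefore at most $1$.

**The potential.** Now let $r=\hat y/x$. In a round without a reset, (5) holds with $P=h(L)$. In a reset round $r'=0$, so
$$K(r'-r)\le0\le\sigma b(W)-h(L)+1 .$$
Using (2) in place of (1), we recover (6) with an extra loss of at most $1$ per reset.

The margin of block $i$ raises $r$ by $d_i/(2^ig)$. Since $k+1\le2^{i+1}$, it lowers the potential $(k+1)\ell(r)$ by at most $2d_i$. The margins cost at most
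$$\sum_{i:\,2^i\le T}2d_i\le\frac{4\sqrt{T\ln T}}{1-2^{-1/2}}<14\sqrt{T\ln T}$$
in total. Telescoping as before proves the theorem. ∎

## 5. A wallet strategy for all horizons: proof of Theorem 2(a)

Here the agent bids from a fixed fraction of her wallet, and the potential is the logarithm of the wallet. Related devices for bidding games appear in [LLPSU99, AJZ21].

**Proposition 10.** Let $\sigma=s+\frac12$. Suppose that for each $t$ there is a rule with cap $1$ and level $\gamma_t\le1$ at rate $\sigma$. Then one strategy guarantees $\sum_{t\le T}\gamma_t-R_\alpha$ for all $T$.

*Proof.* Put $\rho=s+\frac14$ and $\eta=\alpha/16$. Since $\sigma\le1/\alpha$,
$$\frac\rho\sigma=1-\frac1{4\sigma}\le1-4\eta. \tag{7}$$

With current budgets $x$ and $y$, let the wallet be $w=x-y/\rho$. Initially $w_0=\alpha/(4\rho)\ge\alpha^2/4$. At all times $w\le x\le\alpha$, so $w/w_0\le4/\alpha$.

In round $t$, the agent draws $b$ from the $t$-th rule and **bids $\eta w\sigma\,b$**. These bids total less than $\eta w$. They are therefore feasible, and the wallet stays positive.

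Put $X=\sigma b(W)\in[0,1]$ and $Y=\min\{p(L),4\}$. The next wallet $w'$ satisfies
$$\frac{w'}w=1-\eta X+\eta\frac\sigma\rho\,p(L)\ge(1-\eta X)\Big(1+\eta\frac\sigma\rho Y\Big).$$

Let $c=-\ln(1-\eta)\ge\eta$. By (7) and Bernoulli's inequality,
$$1+4\eta\frac\sigma\rho\ge\frac1{1-4\eta}\ge(1-\eta)^{-4}=e^{4c}.$$
Concavity of the logarithm, for $X\in[0,1]$ and $Y\in[0,4]$, now gives
$$\ln(1-\eta X)\ge-cX,\qquad \ln\Big(1+\eta\frac\sigma\rho Y\Big)\ge cY .$$
Therefore
$$\frac1c\ln\frac{w'}w\ge Y-X. \tag{8}$$

We claim that $\mathbb E[v(W)-X+Y]\ge\gamma_t$ for every $p$. If $p(M)\le4$, this is (1). If $p(M)>4$, then $p(W)\le b(W)<1/\sigma<2$. Hence $Y\ge2$, and $Y-X\ge1\ge\gamma_t$.

Combining the claim with (8) and summing over rounds gives
$$\mathbb E\sum_{t\le T}v_t(W_t)\ge\sum_{t\le T}\gamma_t-\frac1c\,\mathbb E\ln\frac{w_T}{w_0}\ge\sum_{t\le T}\gamma_t-\frac{16}\alpha\ln\frac4\alpha .\qquad∎$$

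For subadditive valuations, use Lemma 7 with $\delta=2^{-t}/m$ in round $t$. Then $\gamma_t=v^*/2-2^{-t}$. For XOS valuations, Lemmas 5 and 6 give $\gamma_t=(1-1/e)v^*$. This proves Theorem 2(a). ∎

## 6. The factors are exact

**Proof of the upper bound in Theorem 1.** Take one item, with value $1$ with probability $\alpha$ and value $0$ otherwise. Then $v^*=\alpha$.

The opponent invents independent values for himself, equal to $0$ with probability $(1-\alpha)^s$ and $1$ otherwise. He plays the strategy of Theorem 3(a) with share $1-\alpha$. His fair floor is
$$\int_{(1-\alpha)^s}^1u^{1/s}\,du=(1-\alpha)c_\alpha .$$
The two players' combined expected gain per round is at most the probability that one of their values is $1$. This probability is $1-(1-\alpha)^{1+s}=c_\alpha$. Subtracting the opponent's guarantee leaves the agent at most $\alpha c_\alpha T+\ln T+2$. ∎

**Proof of Theorem 2(b).** We use a two-level valuation, as in the integrality-gap examples of Feige [Fe09]. Let $S$ be a uniformly random subset of $M$ of size $d=\lfloor\alpha m\rfloor\ge1$. Set
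$$v(A)=\begin{cases}0&\text{if }A=\emptyset,\\ 1&\text{if }A\supseteq S,\\ 1/2&\text{otherwise.}\end{cases}$$
This valuation is monotone and subadditive, and $v^*=1$.

Fix a positive integer $k<d/2$. In each round, the opponent picks a uniformly random set of $k$ items. He bids $\pi=(1-\alpha)/(kT)$ on each of them and zero elsewhere. His budget suffices for this.

Call a round *expensive* if the agent bids at least $\pi$ on at least $d/2$ items of $S$. She pays at least $(d/2-k)\pi$ in such a round. So there are at most $\alpha/((d/2-k)\pi)$ expensive rounds.

In any other round, she bids less than $\pi$ on at least $d/2$ items of $S$. She wins all of $S$ only if the opponent picks none of these items. This has probability at most $(1-d/(2m))^k$.

Her expected gain per round is thus at most
$$\frac12+\Big(1-\frac d{2m}\Big)^k+\frac{\alpha k}{(1-\alpha)(d/2-k)} .$$
Choosing first $k$ and then $m$ large makes this at most $\frac12+\varepsilon$.

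For arbitrary mechanisms, take $n$ independent agents of this kind with $\alpha=1/n$. Two given target sets are disjoint with probability at most $(1-d/m)^d$, which tends to $0$ as $m\to\infty$. If no two are disjoint, at most one agent receives value $1$. Expected welfare per round is therefore at most $(n+1)/2+o(1)$. Some agent receives at most $\frac12+\frac1{2n}+o(1)$ per round, and $n$ is arbitrary. ∎

## 7. The logarithm is necessary: proof of Theorem 3(c)

Write $\phi=\phi(1/n,D)$, so that $n\phi$ is the expected maximum of $n$ independent values. Let all agents follow their guaranteeing strategies. Let $V_{i,t}$ be agent $i$'s value in round $t$, and let $X_{i,t}$ indicate that she receives the item.

**A change of measure.** Put $c=\theta/(40\Lambda n)\le1$ and $\varepsilon_t=c/(T-t+1)$. With agent indices taken modulo $n$, define
$$\lambda_{i,t}=\prod_{\tau\le t}\Big(1+\varepsilon_\tau\big(2F(V_{i+1,\tau})-1\big)\Big).$$
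For each $i$, this is a nonnegative martingale with mean $1$.

Reweighting by $\lambda_{i,T}$ changes the law of agent $i+1$'s values and leaves all other inputs unchanged. Agent $i+1$ can produce the reweighted play by running his strategy on invented values. Agent $i$'s guarantee applies against this behaviour, so
$$T\phi-R\le\mathbb E\Big[\lambda_{i,T}\sum_tV_{i,t}X_{i,t}\Big]=\sum_t\mathbb E\big[\lambda_{i,t}V_{i,t}X_{i,t}\big].$$
The equality holds because values after round $t$ are independent of the play up to round $t$. Summing over $i$ gives
$$n(T\phi-R)\le\sum_t\mathbb E\max_i\lambda_{i,t}V_{i,t}. \tag{9}$$

Fix $t$ and put $k=T-t+1$. Write $V_i=V_{i,t}$, and let $I$ be the almost surely unique agent with the highest value.

**The weighted value of agent $I$.** For $V\sim D$, we have $\mathbb E[(2F(V)-1)\mathbf 1_{V<u}]=F(u)^2-F(u)$. It follows that
$$\mathbb E\big[V_i\,(2F(V_{i+1})-1)\,\mathbf 1_{I=i}\big]=-\theta .$$
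Also, $\lambda_{i,t-1}$ has mean $1$ and is independent of the current values. Hence
$$\mathbb E\big[\lambda_{I,t}V_I\big]=n\Big(\phi-\frac{c\theta}k\Big). \tag{10}$$

**The gain from choosing another agent.** Put
$$\Delta_i=|\lambda_{i,t-1}-1|+\varepsilon_t\lambda_{i,t-1}.$$
Then $|\lambda_{i,t}-1|\le\Delta_i$, and the $\Delta_i$ are independent of the current values. Moreover,
$$\mathbb E\,\lambda_{i,t-1}^2\le\prod_{j>k}\Big(1+\frac{c^2}{j^2}\Big)\le e^{c^2/k}\le1+\frac{2c^2}k\le3 .$$
Therefore $\mathbb E\,\Delta_i^2\le4c^2/k+6c^2/k^2\le10c^2/k$.

Since the values lie in $[0,1]$,
$$\max_j\lambda_{j,t}V_j-\lambda_{I,t}V_I\le\sum_{i\ne j}\big(\Delta_i+\Delta_j-(V_i-V_j)\big)^+\mathbf 1_{V_i\ge V_j}.$$
The difference $V_i-V_j$ has density at most $\Lambda$. So each term of the sum has expectation at most
$$\frac\Lambda2\,\mathbb E(\Delta_i+\Delta_j)^2\le\frac{20\Lambda c^2}k .$$
There are fewer than $n^2$ terms. Together with (10), this gives
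$$\mathbb E\max_i\lambda_{i,t}V_i\le n\phi-\frac nk\big(c\theta-20\Lambda nc^2\big)=n\phi-\frac nk\cdot\frac{\theta^2}{80\Lambda n}.$$
Substituting into (9) and summing over $k=1,\dots,T$ proves the claim. ∎

## 8. Remaining questions

The XOS strategies are explicit once an ideal allocation and its additive functions are given. The subadditive strategy uses the minimax theorem, and I do not claim that it can be computed efficiently. I also leave open whether the factor $1/2$ is attainable for subadditive valuations with hidden prices, and whether the loss in Theorem 4 can be reduced.
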